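\documentclass[11pt, reqno]{amsart}

\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Eigenvalue gaps of sparse random matrices]{A short proof of the tail bound for eigenvalue gaps of sparse random matrices}
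\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tail bound of Lopatto and Luh for the gaps between eigenvalues of sparse symmetric random matrices. The proof consists of one small ball estimate, two union bounds, and interlacing. It does not require identically distributed entries, and it slightly enlarges the admissible ranges of sparsity and gap size.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of a symmetric random matrix, and let $\delta_i=\lambda_{i+1}-\lambda_i$. For a Wigner matrix with entries of variance one, a typical gap in the bulk has order $n^{-1/2}$, and much smaller gaps are rare. The smallest gap was studied by Ben Arous and Bourgade \cite{BB} for the GUE and by Feng, Tian, and Wei \cite{FTW} for the GOE. Under smoothness assumptions on the entries, Erd\H{o}s, Schlein, and Yau \cite{ESY} proved level repulsion estimates, and Bourgade \cite{Bou} proved that the smallest gap is universal.

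When the entries are discrete, two eigenvalues may coincide with positive probability, and the problem becomes arithmetic. Tao and Vu \cite{TV17} showed that the spectrum is nevertheless simple with high probability, and Nguyen, Tao, and Vu \cite{NTV} obtained tail bounds for the individual gaps. For dense matrices, Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} later proved $\P(\delta_i\le\delta n^{-1/2})\le C\delta+e^{-cn}$. Song and Wang \cite{SW} extended this to entries that are not identically distributed.

This paper concerns sparse matrices, in which each entry is retained with probability $p$, so that the natural scale for a gap is $\sqrt{p/n}$. Luh and Vu \cite{LV} proved that such matrices have simple spectrum with high probability when $p\ge n^{-1+\eps}$. Lopatto and Luh then proved the following tail bound, which reaches polylogarithmic values of $np$. The model is described in Definition~\ref{def:model}.

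\begin{theorem}[{\cite[Theorem 2.2]{LL}}]\label{thm:LL}
Let $\nu>0$. There are $C,c,c'>0$, depending only on the subgaussian moment $B$, with the following property. If
\[
\frac{C\log^{7+\nu}n}{n}\le p\le1,\qquad (np)^{-1/(7+\nu)}\le\alpha\le\frac{c'}{\log n},\qquad \delta\ge e^{-1/\alpha},
\]
then
\[
\sup_{1\le i\le n-1}\P\left(\delta_i\le\delta\exp\left(-c\,\frac{\log(1/p)}{\log np}\right)\sqrt{\frac pn}\right)\le C\,\frac{\delta}{\alpha}.
\]
\end{theorem}

The proof in \cite{LL} has two substantial parts. Compressible and dominated vectors are excluded by a proposition quoted from \cite{LV}, which adapts a combinatorial argument of Basak and Rudelson \cite{BR}. The remaining vectors are stratified by the mass of their tails, cut into blocks, and stratified again by a version of Vershynin's regularized least common denominator (LCD) \cite{Ver}. Each stratum is then covered by a product of nets for the blocks. Jain, Sah, and Sawhney \cite{JSS} introduced a median version of the regularized LCD and noted that it can be substituted in such arguments; it also rests on a block decomposition.

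We replace both parts by direct applications of a single estimate, Proposition~\ref{prop:key}. No partition into blocks, regularized LCD, or combinatorial expansion property is needed. The only results we quote are Cauchy's interlacing theorem, Esseen's inequality, and a standard bound on the operator norm.

\section{Main Results}

We first specify the model.

\begin{definition}\label{def:model}
Let $\xi_{ij}$ and $\chi_{ij}$, for $1\le i\le j\le n$, be jointly independent real random variables. The $\chi_{ij}$ are Bernoulli with mean $p$. The $\xi_{ij}$ have mean zero and variance one, and satisfy $\P(|\xi_{ij}|>t)\le2e^{-t^2/B^2}$ for all $t>0$. We write $M$ for the symmetric matrix with entries $m_{ij}=m_{ji}=\xi_{ij}\chi_{ij}$, and we set $d=np$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $B$, such that if $n\ge C$ and $d\ge\log^6n$, then for every $\delta\ge\exp(-d^{1/5}/2)$,
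\[
\sup_{1\le i\le n-1}\P\left(\delta_i\le\delta\exp\left(-C\,\frac{\log(1/p)}{\log d}\right)\sqrt{\frac pn}\right)\le C\delta\log n.
\]
\end{theorem}

This contains Theorem~\ref{thm:LL}, as we check in Section~\ref{sec:deduce}. Choosing the smallest admissible $\delta$ and summing over $i$ gives the following.

\begin{corollary}
If $d\ge\log^6n$ and $n$ is sufficiently large in terms of $B$, then $M$ has simple spectrum with probability at least $1-\exp(-d^{1/5}/3)$.
\end{corollary}

\begin{remark}
The $\xi_{ij}$ may all have different laws. The model of \cite{LL} also allows this, although the small ball estimate used there \cite[Proposition 5.4]{LL} is stated for identically distributed coordinates. We have not optimized the exponents $6$ and $1/5$, and we do not treat the companion results of \cite{LL} on adjacency matrices and nodal domains.
\end{remark}

Section~\ref{sec:strategy} outlines the argument and identifies its sources. Section~\ref{sec:smallball} proves the small ball estimate. It is applied in Section~\ref{sec:compressible} to show that eigenvectors are spread out, and in Section~\ref{sec:spread} to show that they have no arithmetic structure. Section~\ref{sec:proofs} completes the proofs.

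\section{Proof Strategy}\label{sec:strategy}

We start from the reduction used in \cite{TV17,NTV,LV,LL}. Fix $i\le n-1$, and let $v$ be a unit eigenvector of $M$ for $\lambda_i$. For each $k$, delete the $k$th row and column of $M$, and let $\mu_k$ be the $i$th smallest eigenvalue of this minor. Choose a corresponding unit eigenvector as a measurable function of the minor, and insert a zero in position $k$ to obtain $w^{(k)}\in\R^n$. Then
\begin{equation}\label{eq:minor}
(M-\mu_k)w^{(k)}=Y_ke_k,\qquad\text{where}\quad Y_k=\sum_{j\ne k}m_{kj}w^{(k)}_j.
\end{equation}
Interlacing gives $\lambda_i\le\mu_k\le\lambda_{i+1}$. Taking the inner product of \eqref{eq:minor} with $v$, we get
\begin{equation}\label{eq:gap}
|v_k|\,|Y_k|=|\lambda_i-\mu_k|\,|\langle v,w^{(k)}\rangle|\le\delta_i.
\end{equation}
It therefore suffices to show that $v$ has many coordinates that are not too small, and that each $Y_k$ is rarely small. Since $w^{(k)}$ is independent of the $k$th row, the second task amounts to bounding a characteristic function whose coefficients are the entries of $w^{(k)}$. Three observations make these tasks short.

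The first concerns symmetry. Following Vershynin \cite{Ver}, we obtain independent rows by using only the randomness in a set $I$ of columns, and discarding the rows indexed by $I$. The regularized LCD serves to locate a good set $I$. We instead take $I$ at random and apply Jensen's inequality, which gives a bound in terms of the whole vector. Random subsets of coordinates play a related role in the inverse Littlewood--Offord theorem of Campos, Mattos, Morris, and Morrison \cite{CMMM}.

The second is that the same bound handles nearly sparse vectors. It shows that the small coordinates of an eigenvector carry a fixed fraction of its truncated squared norm, at every scale down to the one we need. Passing through about $\log(1/p)/\log d$ scales produces the exponential factor in Theorem~\ref{thm:main}. The idea of losing a constant at each scale comes from Basak and Rudelson \cite{BR}.

The third concerns nets. As in the method of Hal\'asz \cite{Hal}, we bound the characteristic function of $(Mx)_i$ by $e^{-\psi_i(x)}$, where $\psi_i$ is a variant of the squared norm used by Tao and Vu \cite{TV08} and by Livshyts, Tikhomirov, and Vershynin \cite{LTV}. The first time that $\psi_i$ returns to a small value along a ray is a form of the LCD of Rudelson and Vershynin \cite{RV}. If $\psi_i$ is small at two points of one cube of a fixed grid, then the points are very close. So one point per cube already forms a net.

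\subsection*{Notation}
The letters $C,c$ denote positive constants that depend only on $B$ and may change from line to line. We assume that $d\ge\log^6n$ and that $n$, and hence $d$, is sufficiently large in terms of $B$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $g$ for an independent standard Gaussian variable. We set
\begin{equation}\label{eq:params}
L=\frac{\sqrt d}{\log n}\ge d^{1/3},\qquad H=d^{1/5}\ge\log^{6/5}n,\qquad S(x)=\sum_{j=1}^n\min(x_j^2,1).
\end{equation}
One may think of $S(x)$ as the effective size of the support of $x$. Note that $\sqrt S$ is $1$-Lipschitz.

\section{Small Ball Probability}\label{sec:smallball}

In this section we bound the probability that a fixed vector lies near an eigenvector of $M$ or of one of its minors. We begin with two routine lemmas.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:norm}
There is a constant $K=K(B)$ such that $\P(\|M\|>K\sqrt d)\le e^{-c\sqrt d}$.
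\end{lemma}

\begin{proof}
We use the following bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $A$ be an $n\times n$ symmetric matrix whose entries on and above the diagonal are independent and centered, with $|A_{ij}|\le R$ and $\max_i\sum_j\E A_{ij}^2\le\sigma^2$. Then, with absolute constants, $\P(\|A\|\ge C\sigma+t)\le ne^{-ct^2/R^2}$ for all $t\ge0$.

Let $M'$ be obtained from $M$ by deleting the entries with $|\xi_{ij}|>d^{1/4}$. Then $\P(M'\ne M)\le2n^2e^{-c\sqrt d}$. Since $\E\xi_{ij}=0$, the Cauchy--Schwarz inequality gives $|\E M'_{ij}|\le2pe^{-c\sqrt d}$, so $\|\E M'\|\le1$. Apply the quoted bound to $M'-\E M'$ with $R=2d^{1/4}$ and $\sigma=t=\sqrt d$. The powers of $n$ are absorbed because $\sqrt d\ge\log^3n$.
\end{proof}

Let $\eta_{ij}=\eta_{ji}=(\xi_{ij}-\xi_{ij}')/2$, where $\xi'_{ij}$ is an independent copy of $\xi_{ij}$. Define the deterministic, even, continuous functions
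\[
f_{ij}(t)=\E\sin^2(t\eta_{ij}),\qquad \psi_i(x)=p\sum_{j=1}^nf_{ij}(x_j).
\]

\begin{lemma}\label{lem:psi}
There is a constant $b=b(B)\in(0,1]$ such that the following hold for all $i,j$, all $t\in\R$, and all $x,y\in\R^n$.
\begin{enumerate}[\upshape(a)]
\item $|\E e^{\ii tm_{ij}}|\le1-pf_{ij}(t)$. In particular, $|\E e^{\ii(Mx)_i}|\le e^{-\psi_i(x)}$.
\item $\psi_i(x-y)\le2\psi_i(x)+2\psi_i(y)$.
\item $f_{ij}(t)\ge t^2/4$ if $|t|\le b$.
\item $\psi_i(x)\le pS(x)$ and $\int_0^1\psi_i(sx)\,ds\ge cpS(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the indices. We have $|\E e^{\ii t\xi}|^2=\E\cos(2t\eta)=1-2f(t)$. Thus $f\le1/2$ and $|\E e^{\ii t\xi}|\le1-f(t)$, which gives (a). Part (b) follows from $|\sin(s-t)|\le|\sin s|+|\sin t|$. Part (c) follows from $\sin^2s\ge s^2-s^4/3$, since $\E\eta^2=1/2$ and $\E\eta^4\le C$. For (d), note that $f(t)\le\min(t^2,1)$, while
\[
\int_0^1f(st)\,ds\ge c\,\E\min(t^2\eta^2,1)\ge c\min(t^2,1)\,\E\min(\eta^2,1)
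\]
and $\E\min(\eta^2,1)\ge f(b)\ge b^2/4$.
\end{proof}

\subsection{The main estimate}
The following definition lets us treat $v$ and all the $w^{(k)}$ at once.

\begin{definition}
If $\|M\|\le K\sqrt d$, let $\ZZ$ be the set of $x\in\R^n$ such that $(M-\lambda)x$ has at most one nonzero coordinate for some $\lambda\in[-K\sqrt d,K\sqrt d]$. Otherwise let $\ZZ=\emptyset$.
\end{definition}

The random set $\ZZ$ is closed under multiplication by scalars. If $\|M\|\le K\sqrt d$, then it contains $v$, and by \eqref{eq:minor} it contains every $w^{(k)}$.

\begin{proposition}\label{prop:key}
Let $y\in\R^n$, $r>0$, and $0<\beta<1$. Set $Q_\beta(y)=\max_i\E e^{-\beta\psi_i(gy)}$. Then
\[
\P\big(\exists x\in\ZZ:\|x-y\|\le r\big)\le n\Big(1+\frac{\|y\|}{r}\Big)\,e^{5K^2dr^2}\,Q_\beta(y)^{(1-\beta)(n-1)}.
\]
\end{proposition}

\begin{proof}
Divide $[-K\sqrt d,K\sqrt d]$ into $1+\lfloor\|y\|/r\rfloor$ equal intervals. Suppose that $\|x-y\|\le r$ for some $x\in\ZZ$, with $(M-\lambda)x$ vanishing outside coordinate $k$. Let $\lambda_0$ be the midpoint of an interval containing $\lambda$, and put $Z=(M-\lambda_0)y$. Then
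\[
\Big(\sum_{i\ne k}Z_i^2\Big)^{1/2}\le\|M-\lambda\|\,r+|\lambda-\lambda_0|\,\|y\|\le3K\sqrt d\,r.
\]
By a union bound and Markov's inequality, it suffices to prove for fixed $k$ and $\lambda_0$ that
\begin{equation}\label{eq:laplace}
F:=\E\exp\Big(-\frac12\sum_{i\ne k}Z_i^2\Big)\le Q_\beta(y)^{(1-\beta)(n-1)}.
\end{equation}

Fix $I\subset\{1,\dots,n\}$, and condition on the entries $m_{ij}$ with $i,j\notin I$ and $i\ne j$. For $i\notin I$, the variable $Z_i$ is now a constant plus $\sum_{j\in I\cup\{i\}}m_{ij}y_j$. These sums involve disjoint sets of independent entries, so they are independent. By the identity $e^{-z^2/2}=\E_ge^{\ii gz}$ and Lemma~\ref{lem:psi}(a), the conditional expectation of $e^{-Z_i^2/2}$ is at most
\[
q_i(I):=\E_g\prod_{j\in I\cup\{i\}}\big(1-pf_{ij}(gy_j)\big)>0.
\]
Discarding the rows in $I$, we obtain
\begin{equation}\label{eq:everyI}
\log F\le\sum_{i\ne k}\one_{\{i\notin I\}}\log q_i(I).
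\end{equation}

Now let $I$ be random, containing each index independently with probability $\beta$. Then $q_i(I)$ is independent of the event $\{i\notin I\}$, and
\[
\E_I\,q_i(I)\le\E_g\prod_{j=1}^n\big(1-\beta pf_{ij}(gy_j)\big)\le Q_\beta(y).
\]
Averaging \eqref{eq:everyI} over $I$ and applying Jensen's inequality gives \eqref{eq:laplace}.
\end{proof}

\section{Compressible and Dominated Vectors}\label{sec:compressible}

Our aim here is Proposition~\ref{prop:spread}, which says that the vectors in $\ZZ$ are far from sparse. It is obtained by iterating the following statement about a single scale.

\begin{lemma}\label{lem:onescale}
There is a constant $a=a(B)\in(0,1/8]$ such that, with probability at least $1-e^{-cd}$, every $x\in\ZZ$ with $\|x\|\le n$ and $1\le S(x)\le1/p$ satisfies
\begin{equation}\label{eq:onescale}
\sum_{j:\,|x_j|\le1/L}x_j^2\ge aS(x).
\end{equation}
\end{lemma}

\begin{proof}
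Suppose that such an $x$ violates \eqref{eq:onescale}. Form $y$ by setting the coordinates with $|x_j|\le1/L$ to zero and rounding the others toward zero to multiples of $1/n$. Then
\[
\|x-y\|^2\le aS(x)+1/n\le2aS(x).
\]
Since $\sqrt S$ is $1$-Lipschitz and $a\le1/8$, it follows that $S(x)/4\le S(y)\le S(x)$. Each index in $\supp y$ contributes at least $L^{-2}$ to $S(x)$. Hence $\|x-y\|^2\le8aS(y)$, and $y$ belongs to the deterministic set
\[
\mathcal Y=\big\{y\in n^{-1}\Z^n:\ \|y\|\le n,\ \ 1/4\le S(y)\le1/p,\ \ |\supp y|\le4L^2S(y)\big\}.
\]

Fix $y\in\mathcal Y$. When $|g|\le1$, Lemma~\ref{lem:psi}(d) gives $\psi_i(gy)\le1$, so $e^{-\psi_i(gy)/2}\le1-\psi_i(gy)/4$. The second part of Lemma~\ref{lem:psi}(d) then yields $Q_{1/2}(y)\le1-cpS(y)$. Therefore
\[
Q_{1/2}(y)^{(n-1)/2}\le e^{-c_0dS(y)},
\]
where $c_0>0$ depends only on $B$. Choose $a=\min(1/8,\,c_0/(80K^2))$. By Proposition~\ref{prop:key} with $\beta=1/2$ and $r^2=8aS(y)$, the probability that $\ZZ$ has a point within distance $r$ of $y$ is at most
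\[
n^3e^{-c_0dS(y)/2}\le e^{-cd}\,n^{-5|\supp y|}.
\]
Here we used $S(y)\ge1/4$ and $|\supp y|\log n\le4dS(y)/\log n$. For each $s\ge1$, at most $(2n^3)^s\le n^{4s}$ vectors in $\mathcal Y$ have support of size $s$. Summing over $\mathcal Y$ proves the lemma.
\end{proof}

\begin{definition}\label{def:spread}
A vector $x\in\R^n$ is \emph{spread} if
\[
\|x\|\le n,\qquad S(x)=\frac1p,\qquad\text{and}\qquad\sum_{j:\,|x_j|\le1/L}x_j^2\ge\frac ap.
\]
\end{definition}

We also set
\begin{equation}\label{eq:rho}
\eps=\frac{\log(1/a)}{\log L}\le\frac{C}{\log d},\qquad\rho=ap^{\eps/2}.
\end{equation}
For large $n$ we have $\eps\le1$ and $\rho\ge ap>1/n$.

\begin{proposition}\label{prop:spread}
With probability at least $1-e^{-cd}$, every unit vector $w\in\ZZ$ has a spread multiple $\theta w$ with $1\le\theta\sqrt p\le1/\rho$.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem:onescale}. The function $S(tw)$ is continuous and nondecreasing in $t\ge1$, and $S(w)=1$. Let $\theta$ be the largest number in $[1,n]$ with $S(\theta w)\le1/p$. The function
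\[
h(t)=\frac{S(tw)}{t^2}=\sum_j\min(w_j^2,t^{-2})
\]
is nonincreasing, with $h(1)=1$. For $1\le t\le\theta$, applying \eqref{eq:onescale} to $tw$ gives $h(Lt)\ge ah(t)$. We use this at $t=1,L,\dots,L^\ell$, where $\ell=\lfloor\log\theta/\log L\rfloor$, and obtain
\[
\frac1{p\theta^2}\ge h(\theta)\ge h(L^{\ell+1})\ge a^{\ell+1}\ge a\theta^{-\eps}.
\]
Thus $\theta^{2-\eps}\le1/(ap)$. In particular $\theta\le1/(ap)<n$, so $S(\theta w)=1/p$ by maximality, and $\theta w$ is spread by \eqref{eq:onescale}. Finally,
\[
\frac1p=S(\theta w)\le\theta^2\le\frac{\theta^\eps}{ap}\le(ap)^{-1-\eps}\le\frac1{p\rho^2}.\qedhere
\]
\end{proof}

\section{Spread Vectors}\label{sec:spread}

We now show that the spread vectors in $\ZZ$ have no arithmetic structure. For any spread $x$, Lemma~\ref{lem:psi}(c), applied to the coordinates with $|x_j|\le1/L$, gives
\begin{equation}\label{eq:smallt}
\psi_i(tx)\ge at^2/4\qquad\text{for all $i$ and all }|t|\le bL.
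\end{equation}
By \eqref{eq:params}, the right side exceeds $H^2$ at $t=bL$. The next proposition says that, for $x\in\ZZ$, the left side then stays above $H^2$ for an exponentially long time.

\begin{proposition}\label{prop:unstructured}
With probability at least $1-e^{-n}$, every spread $x\in\ZZ$ satisfies
\begin{equation}\label{eq:unstructured}
\psi_i(tx)\ge\min(at^2/4,\,H^2)\qquad\text{for all $i$ and all }|t|\le e^H.
\end{equation}
\end{proposition}

\begin{proof}
Call a spread vector \emph{bad} if it violates \eqref{eq:unstructured}. This notion does not depend on the realization of $M$. For bad $x$, let $T(x)$ be the least $t\ge bL$ with $\min_i\psi_i(tx)\le H^2$, and put $\hat x=T(x)x$. By \eqref{eq:smallt} and continuity, $bL\le T(x)\le e^H$, and the inequality in \eqref{eq:unstructured} holds for all $i$ and all $|t|\le T(x)$.

\smallskip
\emph{Step 1: the net.} Sort the bad vectors into classes according to three pieces of data: the integer $D=\lceil T(x)\rceil$, the least $i$ with $\psi_i(\hat x)\le H^2$, and the point $z\in\Z^n$ with $\hat x\in b(z+[0,1)^n)$. If $x$ and $x'$ are in the same class, then $\|\hat x-\hat x'\|_\infty\le b$, so parts (c) and (b) of Lemma~\ref{lem:psi} give
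\begin{equation}\label{eq:diameter}
\frac p4\,\|\hat x-\hat x'\|^2\le\psi_i(\hat x-\hat x')\le4H^2.
\end{equation}

We count the classes with a given $D$. Since $S(x)=1/p$, at most $L^2/p=n/\log^2n$ indices $j$ have $|x_j|>1/L$, and there are at most $2^n$ choices for the set of these indices. Outside this set $|\hat x_j|\le D/L$, so $z_j$ has at most $CD/L$ possible values, because $D\ge bL$. Inside it $|\hat x_j|\le nD\le n^2D/L$, which costs a further factor of $n^2$. The number of classes is therefore at most
\begin{equation}\label{eq:count}
n\cdot2^n\cdot n^{2n/\log^2n}\cdot(CD/L)^n\le(CD/L)^n.
\end{equation}

\smallskip
\emph{Step 2: one class.} Fix a class and a member $x$ of it. Write $T=T(x)$, and set
\[
y=\hat x/H,\qquad r=4/\sqrt p,\qquad\beta=1/H.
\]
If $\ZZ$ contains a member $x'$ of this class, then it contains $\hat x'/H$, which is within distance $r$ of $y$ by \eqref{eq:diameter}. When $|g|\le H$, the vector $gy$ equals $tx$ with $|t|=|g|T/H\le T$. Hence
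\[
\beta\psi_i(gy)\ge\min\Big(\frac{ag^2T^2}{4H^3},\,H\Big)\qquad\text{for all $i$}.
\]
Using $\E e^{-sg^2}=(1+2s)^{-1/2}$ and $D/2\le T\le e^H$, we find
\[
Q_\beta(y)\le\P(|g|>H)+e^{-H}+\frac{CH^{3/2}}{T}\le\frac{CH^{3/2}}{D}.
\]
Since $D\le2e^H$ and $H\le n$, we have $D^{\beta n+1}\le C^n$, and so
\[
Q_\beta(y)^{(1-\beta)(n-1)}\le\big(CH^{3/2}/D\big)^nD^{\beta n+1}\le\big(CH^{3/2}/D\big)^n.
\]
The other factors in Proposition~\ref{prop:key} are at most $C^n$, because $dr^2=16n$ and $\|y\|/r\le ne^H$. Thus $\ZZ$ meets the class with probability at most $(CH^{3/2}/D)^n$.

\smallskip
\emph{Step 3: the union bound.} We multiply this bound by \eqref{eq:count} and sum over the at most $2e^H$ values of $D$. By \eqref{eq:params}, the probability that $\ZZ$ contains a bad vector is at most
\[
2e^H\big(CH^{3/2}/L\big)^n\le\big(Cd^{-1/30}\big)^n\le e^{-n}.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

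\subsection{Proof of Theorem~\ref{thm:main}}
We use Esseen's inequality \cite{Ess}, which states that for every real random variable $W$ and every $u>0$,
\[
\P(|W|\le u)\le Cu\int_{-1/u}^{1/u}|\E e^{\ii tW}|\,dt,
\]
with $C$ an absolute constant.

Call a unit vector $w$ \emph{good} if, for some $\theta$ with $1\le\theta\sqrt p\le1/\rho$, the vector $\theta w$ is spread and satisfies \eqref{eq:unstructured}. This is again a deterministic notion. Let $v$, $w^{(k)}$, and $Y_k$ be as in Section~\ref{sec:strategy}, and let $\mathcal G$ be the event that $v,w^{(1)},\dots,w^{(n)}$ are all good. By Lemma~\ref{lem:norm} and Propositions~\ref{prop:spread} and~\ref{prop:unstructured},
\[
\P(\mathcal G^c)\le e^{-c\sqrt d}\le e^{-H/2}\le\delta.
\]

Set $W_k=Y_k/(\rho\sqrt p)$. Condition on the $k$th minor, which determines $w^{(k)}$ and is independent of the $k$th row, and suppose that $w^{(k)}$ is good. Then $w^{(k)}/(\rho\sqrt p)=sx$, where $x$ satisfies \eqref{eq:unstructured} and $1\le s\le1/\rho\le n$. By Lemma~\ref{lem:psi}(a), the conditional characteristic function of $W_k$ is bounded in absolute value by
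\[
e^{-\psi_k(tsx)}\le e^{-at^2/4}+e^{-H^2}\qquad\text{for }|t|\le e^H/n.
\]
Esseen's inequality now gives
\begin{equation}\label{eq:anticonc}
\P(\mathcal G,\ |W_k|\le u)\le\P(w^{(k)}\text{ is good},\ |W_k|\le u)\le Cu\qquad\text{for all }u\ge ne^{-H}.
\end{equation}
Take $u=\delta/\log n$. This is at least $ne^{-H}$, since $\delta\ge e^{-H/2}$ and $H\ge\log^{6/5}n$. Let $U_k=\min(u^2/W_k^2,1)$, with $U_k=1$ if $W_k=0$. By \eqref{eq:anticonc},
\begin{equation}\label{eq:mean}
\E[\one_{\mathcal G}U_k]=\int_0^1\P\big(\mathcal G,\ |W_k|\le u/\sqrt s\big)\,ds\le Cu.
\end{equation}

Now suppose that $\mathcal G$ holds and $\delta_i\le\delta\rho^2\sqrt{p/n}$. Let $\theta v$ be spread, with $0<\theta\le1/(\rho\sqrt p)$. By \eqref{eq:gap},
\[
|L\theta v_k|\,|W_k|\le\frac{L\delta_i}{\rho^2p}\le\frac{L\delta}{\sqrt d}=u
\]
for every $k$. Definition~\ref{def:spread} then yields
\[
\sum_kU_k\ge\sum_k\min\big((L\theta v_k)^2,1\big)\ge\frac{aL^2}{p}=\frac{an}{\log^2n}.
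\]
By Markov's inequality and \eqref{eq:mean},
\[
\P\Big(\delta_i\le\delta\rho^2\sqrt{p/n}\Big)\le\P(\mathcal G^c)+\frac{\log^2n}{an}\cdot Cnu\le C\delta\log n.
\]
Finally, \eqref{eq:rho} gives $\rho^2\ge a^2\exp(-C\log(1/p)/\log d)$. Replacing $\delta$ by $\delta/a^2$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:LL}}\label{sec:deduce}
Let $n\ge2$. The range of $\alpha$ gives
\[
\frac{\log n}{c'}\le\frac1\alpha\le d^{1/(7+\nu)}.
\]
If $c'\le1/2$, this forces $d>1$, so the right side is at most $d^{1/7}$. By taking $c'$ small in terms of $B$, we can therefore ensure that $d\ge\log^6n$, that $n\ge d$ is as large as Theorem~\ref{thm:main} requires, and that $1/\alpha\le d^{1/5}/2$. Theorem~\ref{thm:main} then applies to every $\delta\ge e^{-1/\alpha}$, and its bound $C\delta\log n$ is at most $C\delta/\alpha$.\qed

\end{document}
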